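\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage,tikz}

\newcommand{\bom}[1]{\boldsymbol{#1}}
\newcommand{\BO}[1]{\overline{\boldsymbol{#1}}}
\newcommand{\perm}[1]{\llbracket #1\rrbracket}
\newcommand{\cyc}[1]{\llparenthesis\, #1\,\rrparenthesis}
\newcommand{\cro}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof that large drawings of complete multipartite graphs contain canonical drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A drawing of a graph is simple if no two edges have more than one point in common. Balogh, Parada, and Salazar defined a family of \emph{canonical} drawings of the complete multipartite graph $K_n^m$, and proved that every simple drawing of $K_N^m$ contains one of them when $N$ is large. We give a short, self-contained proof of this theorem. It uses Ramsey's theorem once, and its topology comes down to following one edge through one triangle. The bipartite case, due to Negami, is obtained along the way.
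\end{abstract}

\section{Introduction}\label{sec:intro}

A drawing of a graph represents vertices by distinct points and edges by Jordan arcs that pass through no vertex other than their ends. It is \emph{simple} if any two edges share at most one point, this point being a common end or a proper crossing, and no three edges cross at the same point. Every drawing in this paper is simple and lies on the oriented sphere, which covers drawings in the plane as well.

If $D$ is a drawing and $U$ is a set of vertices, then $D[U]$ is the subdrawing induced by $U$. For disjoint $U$ and $V$, we write $D[U,V]$ for the subdrawing formed by the edges between $U$ and $V$. Two drawings are \emph{weakly isomorphic} if some isomorphism of their graphs matches the crossing pairs of edges of one with those of the other.

\subsection{Background: unavoidable drawings}

Pach, Solymosi, and T\'oth~\cite{pst} showed that every large drawing of a complete graph has a large complete subdrawing that is weakly isomorphic to a convex or to a twisted drawing. Suk and Zeng~\cite{sukzeng} improved their bound. For complete bipartite graphs a single pattern suffices.

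\begin{theorem}[Negami~\cite{negami}]\label{thm:negami}
For every $n$ there is an $N$ such that each drawing of $K_{N,N}$ has a subdrawing weakly isomorphic to the straight-line drawing of $K_{n,n}$ with its two classes on two parallel lines.
\end{theorem}

Keszegh, Suk, Tardos, and Zeng~\cite{kstz} gave another proof, with explicit bounds. Balogh, Parada, and Salazar~\cite{bps} extended Theorem~\ref{thm:negami} to $K_n^m$, the complete multipartite graph with $m$ classes of $n$ vertices each. Their result is Theorem~\ref{thm:main} below.

The proof in~\cite{bps}, the only one we know of, first applies Negami's theorem to every pair of classes. Further rounds of Ramsey's theorem then handle triples of classes. These rounds rest on two classifications of drawings of $K_{2,3}$, an inspection of $36$ labellings, and the exclusion of a configuration on $K_{3,3}$, and those checks are left to the reader. A lemma of Negami is quoted to produce the required closed curves.

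\subsection{The present proof, and what it borrows}

We fix one class and treat all the remaining vertices together. After one application of Ramsey's theorem, the rotations at these vertices split them into two sets, and the crossings order each set linearly. These orders are exactly the data that describe a canonical drawing. No drawings are enumerated, and no result of~\cite{bps,kstz,negami} is assumed. We rely only on Ramsey's theorem, the Jordan curve theorem, and the usual tracing of faces in a connected plane graph.

Several ingredients are due to others. Applying Ramsey's theorem to quadruples of vertices goes back to Negami. Colouring a quadruple by the rotation at its crossing, and comparing the rotations at two vertices, are both done in~\cite{bps}. The transitivity in Proposition~\ref{pro:five}(a), and its proof by means of a triangle, appear in the proof of~\cite[Theorem~1.1]{kstz}. Proposition~\ref{pro:page} is one direction of Negami's lemma (\cite[Lemma~5]{negami}, as quoted in~\cite{bps}). Our contribution is to notice that the same triangle also controls rotations and orders of crossings, and that this is enough to prove both that lemma and the whole multipartite theorem.

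\section{The main result: canonical drawings are unavoidable}\label{sec:main}

The definitions in this section are those of~\cite{bps}.

\subsection{Permutations and 1-page drawings}

A \emph{permutation} $\perm{v_1,\ldots,v_k}$ is a linearly ordered set, and $\cyc{v_1,\ldots,v_k}$ is the corresponding cyclic permutation. Each partite class comes with a linear order, so it is a permutation. We write $A\cdot B$ for concatenation and $A'\preceq A$ if $A'$ is a subpermutation of $A$. For $\eps\in\{1,-1\}$, the permutation $\eps A$ is $A$ if $\eps=1$, and is the reverse $-A$ of $A$ if $\eps=-1$.

Let $P$ be a permutation of the vertices of a drawing. The drawing is a \emph{$\cyc{P}$-drawing} if some directed simple closed curve visits the vertices in the cyclic order $\cyc{P}$ and has the interiors of all edges in the region to its right. Such drawings are called \emph{1-page} drawings.

\subsection{Canonical drawings}

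\begin{definition}[Templates]
A \emph{template} consists of a sign $\sigma(j,i)\in\{1,-1\}$ for each ordered pair of distinct $i,j\in[m]=\{1,\ldots,m\}$, together with, for each $i$, a permutation $i^+$ of $\{j:\sigma(j,i)=1\}$ and a permutation $i_-$ of $\{j:\sigma(j,i)=-1\}$.
\end{definition}

\begin{definition}[Canonical drawings]
A drawing $C$ of $K_n^m$ with classes $\bom{1},\ldots,\bom{m}$ is \emph{canonical} if it admits a template such that for every $i\in[m]$, writing $i^+=\perm{j_1,\ldots,j_r}$ and $i_-=\perm{k_1,\ldots,k_s}$, we have:
\begin{itemize}
\item[(C1)] $C[\bom{i},\bom{j_1}\cup\cdots\cup\bom{j_r}]$ is a $\cyc{\bom{i}\cdot\sigma(i,j_1)\bom{j_1}\cdot\;\cdots\;\cdot\sigma(i,j_r)\bom{j_r}}$-drawing;
\item[(C2)] $C[\bom{i},\bom{k_1}\cup\cdots\cup\bom{k_s}]$ is a $\cyc{-\bom{i}\cdot\sigma(i,k_1)\bom{k_1}\cdot\;\cdots\;\cdot\sigma(i,k_s)\bom{k_s}}$-drawing;
\item[(C3)] no edge of the drawing in (C1) crosses an edge of the drawing in (C2).
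\end{itemize}
Condition (C1) is void if $r=0$, and (C2) is void if $s=0$.
\end{definition}

\subsection{The main result}

We prove~\cite[Theorem~6]{bps} in the form given in Section~3 of that paper. In this form the subdrawing is itself canonical, rather than just weakly isomorphic to a canonical drawing, and it respects the given orders of the classes.

\begin{theorem}[Balogh, Parada, and Salazar~\cite{bps}]\label{thm:main}
For all $m\ge2$ and $n\ge1$, the following holds for every sufficiently large $N$. If $D$ is a drawing of $K_N^m$ with classes $\BO{1},\ldots,\BO{m}$, then there are $\bom{1}\preceq\BO{1},\ldots,\bom{m}\preceq\BO{m}$, each of size $n$, such that $D[\bom{1}\cup\cdots\cup\bom{m}]$ is canonical.
\end{theorem}

Ramsey's theorem~\cite{ramsey} provides a number $R_4(h;c)$ such that, for $N\ge R_4(h;c)$, every $c$-colouring of the $4$-subsets of $[N]$ is constant on the $4$-subsets of some $h$-set. For $n\ge3$ we will see that $N\ge R_4(mn;2^{6m^4})$ is enough.

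\section{Reducing Theorem~\ref{thm:main} to two propositions}\label{sec:reduction}

The \emph{rotation} at a vertex or at a crossing is the clockwise cyclic order of the arcs that leave it, each arc being named by the vertex it leads to along its edge.

\medskip
\noindent\textbf{Notation.} We write $\cro{p,q,r,s}$ for the statement that the edges $pr$ and $qs$ cross, with rotation $\cyc{p,q,r,s}$ at the crossing.
\medskip

Thus $\cro{p,q,r,s}$ is the same statement as $\cro{r,s,p,q}$. It says that the edge directed from $q$ to $s$ crosses the edge directed from $p$ to $r$ from left to right.

Let $A$ and $B$ be disjoint permutations of vertices, with all edges between them present. As in~\cite{bps}, the pair $[A,B]$ is \emph{natural} if $\cro{a,a',b,b'}$ holds whenever $a$ precedes $a'$ in $A$ and $b$ precedes $b'$ in $B$. In that case $[B,A]$ is natural too.

We need two familiar facts and two propositions. Their proofs are given in Sections~\ref{sec:five} and~\ref{sec:page}.

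\begin{observation}\label{obs:basic}
\textup{(i)} A drawing of $K_{2,2}$ has at most one crossing. \textup{(ii)} In a drawing of $K_{2,3}$ without crossings, the two vertices of degree $3$ have opposite rotations.
\end{observation}

\begin{proposition}\label{pro:five}
Suppose that $\cro{a,a',u,v}$ and $\cro{a,a',v,w}$ hold in a drawing of $K_{2,3}$ with classes $\{a,a'\}$ and $\{u,v,w\}$. Then:
\begin{itemize}
\item[\textup{(a)}] $\cro{a,a',u,w}$ holds;
\item[\textup{(b)}] the rotation at each of $a$ and $a'$ is $\cyc{u,v,w}$;
\item[\textup{(c)}] starting from $a$, the edge $au$ crosses $a'w$ before $a'v$; and starting from $a'$, the edge $a'w$ crosses $au$ before $av$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{pro:page}
If $[A,B]$ is natural in a drawing $D$ and $|A|,|B|\ge2$, then $D[A,B]$ is a $\cyc{A\cdot B}$-drawing.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Observation~\ref{obs:basic} and Propositions~\ref{pro:five} and~\ref{pro:page}]
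Passing to subpermutations of the classes preserves (C1)--(C3), so we may assume that $n\ge3$.

\medskip
\noindent\textsc{Step 1.} \textsl{Choosing the subdrawing.}
Write $\BO{i}=\perm{i(1),\ldots,i(N)}$. Colour each set $\{t_1<t_2<t_3<t_4\}\subseteq[N]$ by recording, for every $(i_1,i_2,i_3,i_4)\in[m]^4$, which of the six cyclic orders of $i_1(t_1),\ldots,i_4(t_4)$ are rotations at crossings of $D$. There are at most $2^{6m^4}$ colours. By Ramsey's theorem there is a set of $mn$ indices whose $4$-subsets all have the same colour.

Split this set into consecutive blocks $T_1,\ldots,T_m$ of size $n$. Let $\bom{i}\preceq\BO{i}$ consist of the vertices $i(t)$ with $t\in T_i$, and let $C=D[\bom{1}\cup\cdots\cup\bom{m}]$. Distinct vertices of $C$ have distinct indices, and the indices of vertices in different classes are ordered as their classes are. Hence:
\begin{itemize}
\item[(H)] \textsl{For distinct vertices $p,q,r,s$ of $C$, whether $\cro{p,q,r,s}$ holds depends only on the class of each of them and on the relative order of those that share a class.}
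\end{itemize}
We show that $C$ is canonical.

\medskip
\noindent\textsc{Step 2.} \textsl{Two linear orders.}
Fix $i\in[m]$, and let $V$ be the set of vertices of $C$ outside $\bom{i}$. For $\eps\in\{1,-1\}$ and distinct $u,v\in V$, write
\[
u\prec_\eps v\quad\text{if $\cro{a,a',u,v}$ holds for some $a,a'$ such that $a$ precedes $a'$ in $\eps\bom{i}$.}
\]
By (H), ``some'' may be replaced by ``all''. Therefore $\prec_\eps$ is antisymmetric by Observation~\ref{obs:basic}(i), and transitive by Proposition~\ref{pro:five}(a). The rotation at a crossing of $au$ and $a'v$ is either $\cyc{a,a',u,v}$ or $\cyc{a',a,v,u}$. So $C[\bom{i},\{u,v\}]$ has a crossing if and only if $u$ and $v$ are comparable under $\prec_1$ or $\prec_{-1}$.

Let $a_1,a_2,a_3$ be the first three vertices of $\bom{i}$. Put $u\in V$ in $V_1$ if these appear as $\cyc{a_1,a_2,a_3}$ in the rotation at $u$, and in $V_{-1}$ otherwise.
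\begin{itemize}
\item If $u\prec_1v$, then $\cro{u,v,a_1,a_2}$ and $\cro{u,v,a_2,a_3}$ hold, so $u,v\in V_1$ by Proposition~\ref{pro:five}(b). In the same way, $u\prec_{-1}v$ implies $u,v\in V_{-1}$.
\item If $u$ and $v$ are comparable under neither relation, then $C[\bom{i},\{u,v\}]$ has no crossing. By Observation~\ref{obs:basic}(ii), one of $u,v$ lies in $V_1$ and the other in $V_{-1}$.
\end{itemize}
It follows that $\prec_\eps$ orders $V_\eps$ linearly. With this order $V_\eps$ is a permutation, and
\begin{equation}\label{eq:two}
\text{$[\eps\bom{i},V_\eps]$ is natural, and no edge of $C[\bom{i},V_1]$ crosses an edge of $C[\bom{i},V_{-1}]$.}
\end{equation}

\noindent\textsc{Step 3.} \textsl{Reading off the template.}
Let $j\ne i$. As $n\ge3$, two vertices of $\bom{j}$ lie in the same $V_\eps$, and so are comparable under $\prec_\eps$. By (H), all pairs in $\bom{j}$ compare in the same way. Thus $\tau\bom{j}\preceq V_\eps$ for some $\tau\in\{1,-1\}$. Define $\sigma(j,i)=\eps$, and do the same for every choice of $i$.

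We have $\tau=\sigma(i,j)$. Indeed, $[\eps\bom{i},\tau\bom{j}]$ is natural, and hence so is $[\tau\bom{j},\eps\bom{i}]$. When Step~2 is carried out for $j$, the vertices of $\bom{i}$ are therefore comparable under $\prec_\tau$, and so lie in $V_\tau$.

Finally, by (H) the comparison of two vertices from different classes depends only on their classes. So each class contained in $V_\eps$ is an interval of $V_\eps$, and
\[
V_1=\sigma(i,j_1)\bom{j_1}\cdot\;\cdots\;\cdot\sigma(i,j_r)\bom{j_r},\qquad
V_{-1}=\sigma(i,k_1)\bom{k_1}\cdot\;\cdots\;\cdot\sigma(i,k_s)\bom{k_s}
\]
for some permutations $i^+=\perm{j_1,\ldots,j_r}$ of $\{j:\sigma(j,i)=1\}$ and $i_-=\perm{k_1,\ldots,k_s}$ of $\{j:\sigma(j,i)=-1\}$. Now (C1) and (C2) follow from the first half of~\eqref{eq:two} and Proposition~\ref{pro:page}, and (C3) is the second half of~\eqref{eq:two}.
\end{proof}

\section{Proofs of Observation~\ref{obs:basic} and Proposition~\ref{pro:five}}\label{sec:five}

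If a curve arrives at a point along an arc $e$ and leaves along an arc $f$, then its left side there is the angle swept clockwise from $e$ to $f$. We use this without further mention, as well as the fact that adjacent edges do not cross.

Suppose that $\cro{a,a',u,v}$ holds in a drawing of $K_{2,2}$ with classes $\{a,a'\}$ and $\{u,v\}$, and let $x$ be the crossing of $au$ and $a'v$. Let $\lambda$ be the triangle that runs from $a$ to $x$ along $au$, from $x$ to $v$ along $a'v$, and from $v$ to $a$ along $av$ (Figure~\ref{fig:both}, left). This is a simple closed curve. Call the region to its right the \emph{inside}, and the other region the \emph{outside}.

By the rotation at $x$, the arcs from $x$ to $a'$ and from $x$ to $u$ start on the left of $\lambda$. As the drawing is simple, they do not meet $\lambda$ again. Hence \textsl{$a'$ and $u$ are outside.}

\begin{figure}[ht]
\centering
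\begin{tikzpicture}[scale=0.9]
\coordinate (a) at (0,3); \coordinate (ap) at (4,3);
\coordinate (u) at (5,0); \coordinate (v) at (2,0); \coordinate (w) at (-1,0);
\coordinate (x) at (2.857,1.286);
\fill[gray!25] (a)--(x)--(v)--cycle;
\draw (a)--(u) (ap)--(v) (ap)--(u);
\draw[very thick] (a)--(x)--(v)--cycle;
\draw[dashed] (ap)--(w) (a)--(w);
\foreach \p in {a,ap,u,v,w} \fill (\p) circle (2.2pt);
\node[above] at (a) {$a$}; \node[above] at (ap) {$a'$};
\node[below] at (u) {$u$}; \node[below] at (v) {$v$}; \node[below] at (w) {$w$};
\node at (3.25,1.4) {$x$};
\begin{scope}[xshift=8cm]
\foreach \s in {0,2,4} \foreach \t in {0,2,4} \draw[gray] (\s,3)--(\t,0);
\draw[very thick] (0,3)--(1.333,2)--(2,3)--(2.667,2)--(4,3)--(4,0)--(2.667,1)--(2,0)--(1.333,1)--(0,0)--cycle;
\foreach \s in {0,2,4} {\fill (\s,3) circle (2.2pt); \fill (\s,0) circle (2.2pt);}
\node[above] at (0,3) {$a_1$}; \node[above] at (2,3) {$a_2$}; \node[above] at (4,3) {$a_3$};
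\node[below] at (4,0) {$b_1$}; \node[below] at (2,0) {$b_2$}; \node[below] at (0,0) {$b_3$};
\node at (1.25,2.5) {$x_1$}; \node at (2.75,2.5) {$x_2$};
\end{scope}
\end{tikzpicture}
\caption{Left: the triangle $\lambda$, with its inside shaded. Right: the walk $W$ of Section~\ref{sec:page}.}
\label{fig:both}
\end{figure}

\begin{proof}[Proof of Observation~\ref{obs:basic}]
For (i), any drawing of $K_{2,2}$ with a crossing can be labelled as above, and the only other possible crossing is between $a'u$ and $av$. The edge $a'u$ can meet $\lambda$ only by crossing $av$, and at most once. Both of its ends are outside, so it does not.

For (ii), direct the three paths from one vertex of degree $3$ to the other. They cut the sphere into three regions, each bounded by two of the paths. The region to the right of a path lies clockwise from the path at its first vertex, and counterclockwise from it at its last vertex. So the two rotations are opposite.
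\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:five}]
Follow the edge $a'w$ from $a'$, which is outside. It cannot cross the side $xv$ of $\lambda$, and it crosses each of the other two sides at most once. By $\cro{a,a',v,w}$, it crosses the edge directed from $a$ to $v$ from left to right. Since $\lambda$ runs along that edge from $v$ to $a$, at this crossing $a'w$ passes from the inside to the outside.

So $a'w$ has entered earlier through the side $ax$, crossing the edge directed from $a$ to $u$ from left to right. This proves (a) and both parts of (c), and it shows that $w$ is outside.

The edge $aw$ crosses neither $au$ nor $av$. Nor does it cross $a'v$, by Observation~\ref{obs:basic}(i), because $av$ already crosses $a'w$. So $aw$ leaves $a$ on the outside of $\lambda$, that is, in the angle swept clockwise from $av$ to $au$. Thus the rotation at $a$ is $\cyc{u,v,w}$.

In the mirror image of the drawing, $\cro{a',a,w,v}$ and $\cro{a',a,v,u}$ hold. By what we just proved, the rotation at $a'$ is $\cyc{w,v,u}$ there, and so it is $\cyc{u,v,w}$ in the original drawing. This proves (b).
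\end{proof}

\section{Proof of Proposition~\ref{pro:page}}\label{sec:page}

We find a face whose boundary visits all the vertices in the required order.

\begin{proof}[Proof of Proposition~\ref{pro:page}]
Let $A=\perm{a_1,\ldots,a_p}$ and $B=\perm{b_1,\ldots,b_q}$, and work in $D[A,B]$. By naturality and Observation~\ref{obs:basic}(i), two edges cross exactly when one of them has the smaller index at both ends. In particular, $a_pb_1$ and $a_1b_q$ are not crossed.

Proposition~\ref{pro:five} applies to any two vertices of one class and any three of the other, each listed in order. By part (b), the rotation at every $a_i$ is $\cyc{b_1,\ldots,b_q}$.

\medskip
\noindent\textbf{Claim.} \textsl{For $1\le i<p$, let $x_i$ be the crossing of $a_ib_1$ and $a_{i+1}b_q$. Then $x_i$ is the first crossing on each of these two edges, starting from its end in $A$.}
\medskip

We use Proposition~\ref{pro:five}(c), and indicate in brackets the vertices that play the roles of $(a,a';u,v,w)$. When two of the listed vertices coincide, the two edges being compared are equal and there is nothing to prove.

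An edge that crosses $a_ib_1$ has the form $a_jb_k$ with $j>i$ and $k>1$. Going along $a_ib_1$ from $a_i$, we meet
\begin{itemize}
\item $a_{i+1}b_q$ no later than $a_jb_q$ \quad $(b_1,b_q;\,a_i,a_{i+1},a_j)$, and
\item $a_jb_q$ no later than $a_jb_k$ \quad $(a_i,a_j;\,b_1,b_k,b_q)$.
\end{itemize}
An edge that crosses $a_{i+1}b_q$ has the form $a_jb_k$ with $j\le i$ and $k<q$. Going along $a_{i+1}b_q$ from $a_{i+1}$, we meet
\begin{itemize}
\item $a_ib_1$ no later than $a_jb_1$ \quad $(b_1,b_q;\,a_j,a_i,a_{i+1})$, and
\item $a_jb_1$ no later than $a_jb_k$ \quad $(a_j,a_{i+1};\,b_1,b_k,b_q)$.
\end{itemize}
This proves the Claim.

Turn each crossing into a vertex, to obtain a connected plane graph. Recall that the boundary of a face is traced, with the face on the left, by leaving each vertex along the clockwise successor of the arc on which we arrived. Let $W$ be the boundary walk that leaves $a_1$ along $a_1b_1$ (Figure~\ref{fig:both}, right).

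Suppose that $W$ leaves $a_i$ along $a_ib_1$, where $i<p$. By the Claim it first reaches $x_i$. The rotation there is $\cyc{a_i,a_{i+1},b_1,b_q}$, so $W$ turns towards $a_{i+1}$, and by the Claim it gets there directly. It arrives along $a_{i+1}b_q$, and so it leaves along $a_{i+1}b_1$. In this way $W$ visits $a_1,\ldots,a_p$, and then follows the uncrossed edge $a_pb_1$ to $b_1$.

Since $[B,A]$ is also natural, the same argument applies with $A$ and $B$ exchanged. Thus $W$ leaves $b_1$ along $b_1a_1$, visits $b_2,\ldots,b_q$, and follows the uncrossed edge $b_qa_1$ to $a_1$, where it closes up.

The face bounded by $W$ is an open disc, and $W$ visits each vertex of $A\cup B$ exactly once, in the order $\cyc{A\cdot B}$. Join cyclically consecutive vertices by internally disjoint arcs that run alongside $W$ within this face. These arcs form a simple closed curve, and the region to its left is contained in the face. All edges therefore lie to its right, and so $D[A,B]$ is a $\cyc{A\cdot B}$-drawing.
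\end{proof}

\end{document}
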